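\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\La}{\Lambda}
\newcommand{\bLa}{\overline{\Lambda}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cov}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

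\begin{document}

\title{The Mod 3 Homology of the Omega Spectrum for $\TMF$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mod 3 homology algebras of the 72 spaces in the
$\Omega$-spectrum for periodic topological modular forms, and of the
spaces $\Omega^\infty\Sigma^k\tmf$ for $k\leq 7$. The part of the Hopf
ring that is invisible at level 2 is described by two families of classes
coming from $B\Z/3$. One consequence is that the homology of
$\Omega^\infty_0\tmf$ is not a free graded-commutative algebra, although
its first relation has degree 19680.
\end{abstract}

\section*{Contents}

\noindent 1. Introduction

\noindent 2. Hopf Rings and Dieudonn\'e Rings

\noindent 3. Machinery

\noindent 4. The Elements $x_i$ and $z_i$

\noindent 5. The Calculation of the Ring $\hD$

\noindent 6. The Calculation of $H_*\ul{\TMF}_k$

\noindent 7. Properties of $\Tmf(2)$

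\noindent 8. The Calculation of $H_*\ul{\tmf}_k$

\section{Introduction}

Our aim is to find the mod 3 homology of the spaces
$\ul{\TMF}_k=\Omega^\infty\Sigma^k\TMF$ that represent topological modular
forms. (All spectra are localized at 3, and $H_*$ has coefficients in $\F$.
We write $\ul{X}'_k$ for the base point component of $\ul{X}_k$, so that
$H_*\ul{X}_k=\F[\pi_{-k}X]\otimes H_*\ul{X}'_k$.) Ravenel and Wilson
\cite{rw} found the Hopf ring for complex cobordism. Their description was
extended to Landweber exact spectra in \cite{hh,ht}, which covers $\TMF$ at
primes greater than 3. At 2 and 3 the spectrum $\TMF$ is not complex
orientable. The closest earlier calculations are at the prime 2: those of
Morton and Strickland for $KO$ \cite{ms}, of Morton and of Pearson for $bo$
\cite{morton,pearson}, and of Kitchloo and Wilson for $ER(n)$ \cite{kw}. At
the prime 3, Hill \cite{hill} computed the related stable groups
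$\tmf_*B\Sigma_3$. We know of no earlier calculation of the mod 3 homology
of any of the spaces $\ul{\TMF}_k$ or $\ul{\tmf}_k$.

To state the answer we need symbols $b$, $x_i$ $(i\geq0)$ and $z_i$
$(i\geq1)$. The \emph{weight} of $b$ is 1, and that of $x_i$ and $z_i$ is
$3^i$. The letter $\mu$ always denotes a product, possibly empty, of
distinct $x$'s and $z$'s, and $c=c(\mu)$ is the number of $z$'s minus the
number of $x$'s. A \emph{basic monomial} is an expression $b^j\mu$ with
$0\leq j\leq2$. Define subsets of $\Z/72$ by
\[
\begin{array}{lll}
A_c=\{10,20,27,37\}, & B_c=\{3,13,30,40\} & \mbox{for $c$ even,}\\
A_c=\{5,15,32,42\},  & B_c=\{8,18,25,35\} & \mbox{for $c$ odd.}
\end{array}
\]
Fix $k\in\Z$. For a basic monomial $b^j\mu$ of weight $n$, put
$\ell=2j+4c-k$. Let $\mathcal{A}_k$ be the tensor product of the algebras
in the table below, with one factor for each basic monomial and each row
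that applies to it. Here $\Ex$ denotes an exterior algebra.

\begin{center}
\begin{tabular}{l l l l l}
$j$ & $\mu$ & condition & algebra & $\deg u$\\ \hline
$0$ & $\mu\neq1$ & $\ell\in A_c\cup B_c$ & $\F[u]/(u^3)$ & $2n$\\
$1$ & any & $\ell\in B_c$ & $\F[u]/(u^3)$ & $2n$\\
$1$ & any & $\ell\in A_c$ & $\F[u]$ & $2n$\\
$2$ & $x_0\nmid\mu$ & $\ell\in A_c\cup B_c$ & $\F[u]$ & $2n$\\
$2$ & $x_0\mid\mu$, $z_1\nmid\mu$ & $\ell\in A_c$ & $\F[u]$ & $2n$\\
$0,1$ & any & $\ell+1\in A_c\cup B_c$ & $\Ex(u)$ & $2n+1$\\
$2$ & $z_1\nmid\mu$ & $\ell+1\in A_c$ & $\Ex(u)$ & $2n+1$\\
\end{tabular}
\end{center}

\begin{thm}\label{thm:TMF}
For every $k$ there is an isomorphism of algebras
\[ H_*\ul{\TMF}'_k\cong\mathcal{A}_k\otimes\mathcal{F}_k, \]
where $\mathcal{F}_k$ is free graded-commutative on a countably infinite
set of generators in each positive degree congruent to $k$ modulo $4$.
\end{thm}

The connective theory has finite type, and there we can count all the
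generators. Let $f_m^k$ be the number of basic monomials of weight $m$ with
either $j=0$ and $\ell\in A_c\cup B_c$, or $j=1$ and $\ell\in B_c$. Let
$v_m^k$ be the number with either $j=1$ and $\ell+5\in A_{c+1}$, or $j=2$
and $\ell+5\in A_{c+1}\cup B_{c+1}$.

\begin{thm}\label{thm:tmf}
For $k\leq7$ we have
$H_*\ul{\tmf}'_k\cong\mathcal{A}_k\otimes\mathcal{F}'_k$ as algebras, where
$\mathcal{F}'_k$ is free graded-commutative on generators of degrees
congruent to $k$ modulo $4$. The total number $N(i,k)$ of generators of
degree $i$ is obtained from $N(0,k)=\dim(\pi_{-k}\tmf\otimes\F)$ by the rule
\begin{equation}\label{eq:rec}
N(i,k)-N(i-1,k-1)=
\begin{cases}
-v_m^k & \mbox{if } i=6m-1,\\
f_m^k-v_m^k & \mbox{if } i=6m>0,\\
f_m^{k-1} & \mbox{if } i=6m+2,\\
0 & \mbox{for other } i>0.
\end{cases}
\end{equation}
\end{thm}

For example, the first generators of $H_*\Omega^\infty_0\tmf$ have degrees
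3, 4, 7, 8, 8, 10, 11 and 12. The truncated ones appear much later.

\begin{cor}\label{cor:free}
The truncated generators of $H_*\Omega^\infty_0\tmf$ correspond to the
$\mu$ with $c(\mu)\equiv10\pmod{18}$. The first has degree $6560$. Thus
this algebra is free graded-commutative in degrees below $19680$, but is
not free.
\end{cor}

These results come from a description of the Hopf ring. We give it in terms
of the Dieudonn\'e ring $\D(\TMF)$, with its Frobenius $F$ and Verschiebung
$V$, as recalled in section~\ref{sec:dieu}. Let $E=\TMF(2)$, with its
action of $G=GL_2(\Z/2)\cong\Sigma_3$. In section~\ref{sec:tate} we use the
Tate construction to define a ring $\hD$, graded by a weight $n$ and a
bidegree $(d,s)$. Its part of weight zero is
\begin{equation}\label{eq:La}
\La=\F[\tau,\be^{\pm1},\Delta^{\pm3}]\otimes\Ex(\al,\gamma)/
(\tau^8,\ \tau^4\al,\ \tau^4\gamma,\ \al\gamma-\tau^4\be^3).
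\end{equation}
The bidegrees are as follows.
\[
\begin{array}{cccccccc}
\tau&\al&\be&\gamma&\Delta&b&x_i&z_i\\
(0,-1)&(3,1)&(10,2)&(27,1)&(24,0)&(-2,0)&(-1,-1)&(1,1)
\end{array}
\]

\begin{thm}\label{thm:ring}
{\rm(i)} The ring $\hD$ is graded-commutative with respect to $d$, and is
free over $\La$ on the basic monomials. Its product and its $\La$-linear
operators $F$ and $V$ are determined by these relations:
\begin{enumerate}
\item $V(uv)=V(u)V(v)$ and $F(u\,V(v))=F(u)v$
\item $Vb=Vx_0=0$, $Vx_{i+1}=x_i$ for $i\geq0$, and $Vz_{i+1}=z_i$ for
      $i\geq1$
\item $Vz_1=\al b$
\item $\be b^3=\pm\al z_1$
\item $F(1)=0$, $F(b)=\pm\al b^2x_0$ and $F(b^2)=\pm b^2x_0z_1$.
\end{enumerate}
{\rm(ii)} There are exact sequences, compatible with $F$, $V$ and $b$,
\[ 0\longrightarrow\hD_{n;-k,1}\longrightarrow\D_n^k(\TMF)
   \longrightarrow\D_n^k(E)^G. \]
An invariant lies in the image exactly when its Tate cohomology class
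lifts to $\hD_{n;-k,0}$. The quotient of $\D(\TMF)$ by the transfers from
$\D(E)$ is the ring $\hD_{*;*,0}$, and $\D(\TMF)$ acts on the ideal
$\hD_{*;*,1}$ through this quotient.
\end{thm}

Part (i) is proved by induction on the weight. We take classes from the
classifying space of a cyclic group and propagate a few low-dimensional
relations by means of relation 1, a technique used at the prime 2 in
\cite{ms}. The passage between Hopf rings and Brown--Gitler spectra is due
to Goerss \cite{goerss}, and was applied to $bo$ in \cite{pearson}.

We do not treat the prime 2, or the spaces $\ul{\tmf}_k$ with $k>7$. Also,
part (ii) describes $\D(\TMF)$ as an extension and does not give generators
and relations for the whole ring. The first two theorems do not need them.

\section{Hopf Rings and Dieudonn\'e Rings}\label{sec:dieu}

Our reference for Hopf rings and their $\circ$-product is \cite{rw}. We
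write $e$ for the fundamental class of $\Omega^\infty\Sigma^\infty S^1$, so
that $e\circ(-)$ is the homology suspension. The letters $Q$ and $P$ denote
indecomposables and primitives. We use the structure theorems of Borel and
of Milnor and Moore \cite{mm}, together with the following facts. The first
is due to Schoeller \cite{schoeller}, the second to Goerss, Lannes and
Morel \cite{glm}, and the third to Goerss \cite{goerss}.

\begin{enumerate}
\item A connected bicommutative Hopf algebra over $\F$ is naturally the
tensor product of an evenly graded one and the exterior algebra on its odd
primitives. There is an equivalence of abelian categories
$H\mapsto(D_{2n}H)_{n\geq1}$ from the evenly graded ones to Dieudonn\'e
modules. The Frobenius and Verschiebung of $H$ induce
$F:D_{2n}\to D_{6n}$ and $V:D_{6n}\to D_{2n}$. We put $V=0$ on $D_{2n}$
when $3\nmid n$. Then $FV=VF=3$, $\coker F=QH$ and $\ker V=PH$.

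\item For a spectrum $X$ and $n\geq1$, let $\D_n^k(X)$ be $D_{2n}$ of the
even factor of $H_*\ul{X}'_k$. Let $\D_0^k(X)=\pi_{-k}X$, with $V=1$ and
$F=3$. We call $n$ the weight. There are finite spectra $T_n$, the duals of
Brown--Gitler spectra, with natural isomorphisms $\D_n^k(X)=X^k(T_n)$.

\item The $\circ$-product induces natural pairings
$\D^0_m(X)\otimes\D^0_n(Y)\to\D^0_{m+n}(X\wedge Y)$. They are unital,
associative and commutative, and satisfy relation 1. Let
$b\in\D_1^2(S^0)$ be $e\circ e$. Multiplication by $b$ is the composite
\[ \D_n^k(X)\longrightarrow Q_{2n}H_*\ul{X}_k
   \xrightarrow{\ e\circ e\ }P_{2n+2}H_*\ul{X}_{k+2}
   \subseteq\D_{n+1}^{k+2}(X). \]
\end{enumerate}

By Yoneda's lemma, $F$, $V$ and the pairings come from maps
$T_{3n}\to T_n$, $T_n\to T_{3n}$ and $T_{m+n}\to T_m\wedge T_n$. The
identities above are homotopies between composites of these maps. They
therefore hold after applying any multiplicative contravariant functor to
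the $T_n$.

\section{Machinery}

We need three tools. The bar spectral sequence recovers the odd-degree
homology from $\D$. Three exact sequences relate the different weights.
The Tate construction measures the difference between $\TMF$ and $E$.

\subsection{The Bar Spectral Sequence}

The next lemma is a form of a classical suspension theorem (compare
\cite{clark}). We include a proof because our spaces need not be simply
connected or of finite type.

\begin{lem}\label{lem:odd}
For every spectrum $X$ and every $n\geq0$ we have
$Q_{2n+1}H_*\ul{X}_{k+1}\cong b\,\D_n^k(X)$.
\end{lem}

\begin{proof}
Odd primitives and odd indecomposables agree. So it suffices to show that
$e\circ(-):Q_i\to P_{i+1}$ is surjective for even $i$ and injective for
odd $i$. By passage to filtered colimits we may take $X$ finite. Consider
the spectral sequence of Hopf algebras
\[ E_2=\operatorname{Ext}_{H_*\ul{X}_k}(\F,\F)\Rightarrow H^*\ul{X}'_{k+1}. \]
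By Borel's theorem, $E_2=\Ex(U)\otimes S$. Here $U$ consists of odd
primitives of filtration 1, and $S$ is polynomial on even primitives.

Let $\xi$ be the cubing map. The primitives $PS$ form a free
$\F[\xi]$-module. Any minimal set of homogeneous generators of a submodule
is thus a basis of that submodule. It is a regular sequence in $S$, since
$S$ is free over the polynomial sub-Hopf algebra that it generates.

We claim that $E_r=\Ex(U_r)\otimes S/(L_r)$, where $U_r\subseteq U$ and
$L_r\subseteq PS$ is a submodule generated in filtrations at most $r$.
Assume this for some $r$. The differential $d_r$ preserves primitives, and
all odd primitives have filtration 1. Hence $d_r$ vanishes on the even
generators, and it sends $U_r$ to the part of $PS/L_r$ of filtration $r+1$.
Lifts of a basis of $d_rU_r$, together with minimal generators of $L_r$,
minimally generate a submodule $L_{r+1}$. So $E_r$ is a Koszul complex on a
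regular sequence, tensored with an exterior algebra, and the claim follows
for $r+1$.

Thus even classes of filtration 1 survive, and odd classes of filtration
greater than 1 in the abutment are decomposable. These statements are dual
to the required ones.
\end{proof}

\subsection{Three Exact Sequences}

The following are the familiar cofibre sequences of Brown--Gitler spectra
(see \cite{mahowald,cohen}), with the maps identified in Hopf ring terms.

\begin{lem}\label{lem:seq}
Let $X$ be Landweber exact, and put $R_n=X^*(T_n)$ and $R_{-1}=0$. For
$m\geq0$ the following sequences are exact:
\begin{gather}
0\to R_m\xrightarrow{F}R_{3m}\xrightarrow{b}R_{3m+1}\to0,\label{eq:A}\\
0\to R_{3m+1}\xrightarrow{b}R_{3m+2}\to0,\label{eq:B}\\
0\to R_{3m-1}\xrightarrow{b}R_{3m}\xrightarrow{V}R_m\to0.\label{eq:C}
\end{gather}
They come from cofibre sequences, so for arbitrary $X$ there are
corresponding long exact sequences.
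\end{lem}

\begin{proof}
By \cite{wilson,rw}, $H_*\ul{MU}'_{2j}$ and its dual are polynomial on even
generators, and $H_*\ul{MU}_{2j+1}$ is exterior on odd generators. Thus
$F$ is injective and $V$ is surjective. The bar spectral sequences
collapse, so $e\circ e$ maps $QH_*\ul{MU}_{2j}$ isomorphically to
$PH_*\ul{MU}_{2j+2}$. This proves exactness for $X=MU$. All the maps are
induced by maps of finite spectra, so exactness passes to Landweber exact
$X$ \cite{landweber}. Finally, $b\,F(u)=0$ and $V(bu)=0$ for every $X$, so
the composites of the underlying maps are null. Since $MU^*$ detects
equivalences of finite spectra, these maps form cofibre sequences.
\end{proof}

If $X$ is Landweber exact and $\pi_*X$ lies in degrees divisible by 4,
induction on $n$ gives
\begin{equation}\label{eq:sparse}
X^k(T_n)=0\quad\mbox{unless}\quad k\equiv2n\pmod4.
\end{equation}
This applies to $E$, for which
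$\pi_*E=\Z_{(3)}[\lambda_1,\lambda_2,\Delta^{-1}]$. Here
$\deg\lambda_i=4$, and $\Delta$ is a unit times
$\lambda_1^2\lambda_2^2(\lambda_1-\lambda_2)^2$ \cite{stoj}. From now on
$R_n$ means $E^*(T_n)$.

\subsection{Filtered Tate Groups}\label{sec:tate}

Let $M$ be a spectrum with an action of $G$, and let $M\cov{t}$ be its
$t$-connective cover. Put
\[ \hpi_{d,s}M=\pi_d\bigl(M\cov{d+s}^{tG}\bigr),\qquad
   \hH_{d,s}M=\hH^s(G;\pi_{d+s}M). \]
The exact couple of the Tate spectral sequence reads
\[ \cdots\to\hpi_{d,s+1}M\xrightarrow{\tau}\hpi_{d,s}M\to\hH_{d,s}M
   \to\hpi_{d-1,s+2}M\to\cdots. \]
We call the middle map \emph{reduction}. This way of recording a spectral
sequence by a module over $\Z[\tau]$ is that of \cite{gikr}. The Whitehead
tower and the Tate construction are lax symmetric monoidal, and the tower
$M\cov{t}^{tG}$ has contractible limit
\cite[Theorem I.3.1 and Lemma I.2.6]{ns}. A cofibre sequence that is short
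exact on homotopy remains a cofibre sequence on connective covers. It
therefore gives compatible long exact sequences for $\hpi$ and $\hH$, with
connecting maps of bidegree $(-1,1)$.

\begin{lem}\label{lem:descent}
There is a natural exact sequence
$0\to\hpi_{d,1}M\to\pi_dM^{hG}\to(\pi_dM)^G$. An invariant lies in the
image exactly when its class in $\hH_{d,0}M$ is a reduction. The natural
map $\pi_dM^{hG}\to\hpi_{d,0}M$ is onto, and its kernel is the image of the
transfer from $\pi_dM$.
\end{lem}

\begin{proof}
We have $\pi_dM^{hG}=\pi_dM\cov{d}^{hG}$, and hence an exact sequence
\[ 0\to\pi_dM\cov{d+1}^{hG}\to\pi_dM^{hG}\to(\pi_dM)^G
   \to\pi_{d-1}M\cov{d+1}^{hG}. \]
Homotopy orbits preserve connectivity, so in the two outer terms we may
replace $hG$ by $tG$. This gives the first two claims. The third is the
norm sequence for $M\cov{d}$, whose homotopy orbits have $\pi_{d-1}=0$ and
$\pi_d=(\pi_dM)_G$.
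\end{proof}

For a spectrum or pointed space $Y$, let $E^Y$ be the function spectrum,
and write $\hE(Y)=\hpi_{*,*}E^Y$ and $\hH(Y)=\hH_{*,*}E^Y$. All cohomology
of spaces below is reduced. We define
\[ \La=\hE(S^0),\qquad \bLa=\hH(S^0),\qquad
   \hD_{n;d,s}=\hE(T_n)_{d,s}. \]
The ring $\hD$ is graded-commutative with respect to $d$ and satisfies
relation 1. We have $\TMF=E^{hG}$ \cite{stoj}, and the map from homotopy
fixed points to the Tate construction is multiplicative. Thus
Lemma~\ref{lem:descent}, with $M=E^{T_n}$, proves
Theorem~\ref{thm:ring}(ii).

\begin{lem}\label{lem:lift}
A map that induces an isomorphism on $\hH$ induces one on $\hE$. A finite
set of elements of $\hE(Y)$ that reduces to a $\bLa$-basis of $\hH(Y)$ is a
$\La$-basis.
\end{lem}

\begin{proof}
The elements define a map to the tower for $Y$ from a finite sum of shifts
of the tower for $S^0$. In both statements we have a map of towers with
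contractible limits that is an equivalence on layers. Such a map is an
equivalence.
\end{proof}

We now identify $\La$. Put $K=\F[\be^{\pm1},\Delta^{\pm1}]$. The Tate
spectral sequence for $E$ is obtained from the descent spectral sequence
for $\TMF$ by inverting $\be$. By \cite{bauer} (see also \cite{stoj}) we
have $\bLa=K\otimes\Ex(\al)$, and the differentials are generated by
\[ d_5\Delta=\pm\al\be^2,\qquad d_9(\al\Delta^2)=\pm\be^5. \]
The class $\al$ detects $\al_1\in\pi_3S^0$, and
$\langle\al,\al,\al\rangle=\pm\be$. In $\pi_{30}\TMF$, the product of the
classes detected by $\al$ and $\al\Delta$ is $\pm\be^3$.

In the spectral sequence for $E\cov{t}^{tG}$, the survivors are the targets
of those differentials whose sources have been removed. So a target $y$ of
$d_r$ contributes $y,\tau y,\ldots,\tau^{r-2}y$ to $\La$. Let $\gamma$ lift
$\pm\al\Delta$. Up to the units $\be$ and $\Delta^3$ we obtain sixteen
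classes. We list them by their bidegrees $(d,1-c)$, giving $d+5c$ in
brackets. Multiplication by $\be$ or $\Delta^3$ preserves this number
modulo 72, and also the parity of $c$.
\[
\begin{array}{l|llll|llll}
c\mbox{ even}&\tau\,[10]&\tau^3\,[20]&\gamma\,[27]&\tau^2\gamma\,[37]&
 \al\,[3]&\tau^2\al\,[13]&\tau^5\,[30]&\tau^7\,[40]\\
c\mbox{ odd}&1\,[5]&\tau^2\,[15]&\tau\gamma\,[32]&\tau^3\gamma\,[42]&
 \tau\al\,[8]&\tau^3\al\,[18]&\tau^4\,[25]&\tau^6\,[35]
\end{array}
\]
Each $\La_{d,s}$ therefore has order 1 or 3, and $\tau^8$, $\tau^4\al$ and
$\tau^4\gamma$ lie in zero groups. The product in $\pi_{30}\TMF$ shows that
$\al\gamma\neq0$, so $\al\gamma=\tau^4\be^3$ for one choice of the sign of
$\gamma$. This proves (\ref{eq:La}), and we can read off the following.

\begin{lem}\label{lem:La}
The group $\La_{d,1-c}$ is $\F$ if $d+5c\in A_c\cup B_c$, and is zero
otherwise. In the case of $A_c$, its generator is neither killed by $\al$
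nor divisible by $\al$. In the case of $B_c$ it is both. Both $\La$ and
$\bLa$ vanish in the bidegrees
\[ (5,1),\ (-2,0),\ (-3,-1),\ (-1,1),\ (-4,0),\ (2,2),\ (1,3). \]
\end{lem}

For the last statement, note that $\bLa_{d,s}\neq0$ requires
$d-5s\equiv0\pmod{24}$ when $s$ is even, and $d-5s\equiv-2\pmod{24}$ when
$s$ is odd.

\section{The Elements $x_i$ and $z_i$}

We first construct two classes on $B\Z/3$. Write
$\iota_j\in\hE(S^j)_{-j,0}$ for the generator. Let
$C=S^2\cup_{\al_1}e^6$, with pinch map $q:C\to S^6$. The connecting map for
$C$ is multiplication by $\pm\al$, so $\al\iota_2$ extends to a class
$z\in\hE(C)_{1,1}$, and $\hH(C)$ has $K$-basis $\{q^*\iota_6,z\}$. The
Massey product $\langle\al,\al,\al\rangle=\pm\be$ says that
\begin{equation}\label{eq:massey}
\al z=\pm\be\,q^*\iota_6
\end{equation}
in $\hH(C)$. Hence $\hH(C)$ is free over $\bLa$ on $z$, and $\hE(C)$ is
free over $\La$ on $z$. Reduction is an isomorphism on $\La_{3,1}$, so
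(\ref{eq:massey}) holds in $\hE(C)$ as well.

\begin{lem}\label{lem:CP}
Let $Y$ be a spectrum with one cell in each dimension $2j$, $j\geq1$.
Suppose that generators $y_j\in H^{2j}Y$ satisfy
$\mathcal{P}^1y_j=jy_{j+2}$. Then the $6$-skeleton of $Y$ is $C\vee S^4$,
and $\hE(Y)\to\hE(C)$ is an isomorphism.
\end{lem}

\begin{proof}
The first claim holds because $\pi_1S^0=0$ at the prime 3 and
$\mathcal{P}^1$ detects $\al_1$. For the second it suffices to show that
$\hH(Y/C)=0$.

The indices of the cells of $Y/C$ fall into triples $(j,j+2,j+4)$ with
$j\equiv2\pmod3$, and $\mathcal{P}^1$ links consecutive members of each
triple. Since $\pi_*E$ lies in degrees divisible by 4, the $G$-module
$E^*(Y/C)$ splits into two parts, one for even and one for odd $j$. The
skeleta give each part a complete filtration with one quotient for each
triple. Such a quotient is an extension of a shift of $E^*C$ by a shift of
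$E^*$. Its connecting map takes $q^*\iota_6$ to $\pm\al$. By
(\ref{eq:massey}) it takes $z$ to $\pm\be$, so it is an isomorphism. Each
quotient thus has zero Tate cohomology. This property is preserved by
extensions, and also by limits of towers of surjections, because Tate
cohomology commutes with products.
\end{proof}

In particular, $z$ extends to a generator of $\hE(\CP^\infty)$. We also
write $z$ for its pullback to $B\Z/3$.

Let $\Th$ be the Thom space of the tensor cube of the canonical line bundle
on $\CP^\infty$. The cofibre sequence $B\Z/3\to\CP^\infty\to\Th$ gives a
short exact sequence
\begin{equation}\label{eq:gysin}
0\to E^*\Th\to E^*\CP^\infty\to E^*B\Z/3\to0,
\end{equation}
in which the Thom class maps to the 3-series. The operation
$\mathcal{P}^1$ kills the mod 3 Thom class, so Lemma~\ref{lem:CP} applies
to $\Sigma^{-2}(\Th/S^2)$. The obstruction to extending $\iota_2$ over
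$\Th$ therefore lies in $\hE(\Th/S^2)_{-3,1}\cong\La_{-2,0}=0$. Choose an
extension $w$. Its image lies in
$\hE(\CP^\infty)_{-2,0}\cong\La_{-3,-1}=0$. Hence $w$ is the image, under
the connecting map, of a class
\[ x\in\hE(B\Z/3)_{-1,-1}. \]

Let $a_j\in H_{2j}B\Z/3$ be the usual generators, with
$\psi a_j=\sum a_i\otimes a_{j-i}$ and $a_0=1$. They give a map of Hopf
algebras
\[ \F[a_1,a_2,\ldots]\longrightarrow H_*\Omega^\infty\Sigma^\infty B\Z/3. \]
The Verschiebung of the source is onto. In its Dieudonn\'e module we may
therefore choose $\kappa_i$ of weight $3^i$ with $\kappa_0=a_1$ and
$V\kappa_{i+1}=\kappa_i$. Their images are stable maps
$\kappa_i:T_{3^i}\to B\Z/3$, and we define
\[ x_i=\kappa_i^*x\quad(i\geq0),\qquad z_i=\kappa_i^*z\quad(i\geq1). \]
The class $b\in\hD$ is the pullback of $\iota_2$ along $b:T_1\to S^2$.
Relation 2 holds by construction.

\subsubsection*{Proofs of Relations for $z_1$}

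{\it Relation 3: $Vz_1=\al b$.}

\begin{proof}
The composite of $\kappa_0$ with $B\Z/3\to\CP^\infty$ corresponds to
$a_1\in H_2\Omega^\infty\Sigma^\infty\CP^\infty$. It is therefore
$b:T_1\to S^2$ followed by the inclusion. Since $z$ restricts to
$\al\iota_2$, we get $Vz_1=\kappa_0^*z=\al b$.
\end{proof}

\noindent{\it Relation 4: $\be b^3=\pm\al z_1$.}

\begin{proof}
The element $\kappa_1$ comes from $\F[a_1,a_2,a_3]$, so $T_3\to\CP^\infty$
factors through $\CP^3\simeq C\vee S^4$. The restriction of $z$ to $S^4$
lies in $\La_{5,1}=0$, so (\ref{eq:massey}) holds on $\CP^3$. Now
$V\kappa_1\neq0$, while $VF=3$ vanishes in weight 1. So $\kappa_1$ is not
in the image of $F$, and its class in $Q_6$ is $\pm a_3$. The composite
$T_3\to\CP^3\to S^6$ is thus a generator of $\D_3^6(S^0)=\F$, which is
$\pm b^3$. Pulling back (\ref{eq:massey}) gives the relation.
\end{proof}

\section{The Calculation of the Ring $\hD$}

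We now prove Theorem~\ref{thm:ring}(i). The main step is to show, by
induction on $n$, that the basic monomials of weight $n$ form a
$\bLa$-basis of $W_n=\hH(T_n)$. This is clear for $n=0$. There is one
subsection for each residue of $n$ modulo 3, and the relations that it
needs are proved at its end.

Write $\mu'$ for $\mu$ with every subscript raised by one, so that
$V\mu'=\mu$. Up to sign, every product of distinct $x$'s and $z$'s is
uniquely of the form $\mu'$, $x_0\mu'$, $z_1\mu'$ or $x_0z_1\mu'$. For
fixed $m$, let $\mu_r$ run over the products of weight $m-r$. The basic
monomials are then as follows.
\[
\begin{array}{l|llll}
\mbox{weight }m&\mu_0&b\mu_1&b^2\mu_2&\\
\mbox{weight }3m-1&b^2\mu_1'&b^2z_1\mu_2'&bx_0\mu_1'&bx_0z_1\mu_2'\\
\mbox{weight }3m&\mu_0'&z_1\mu_1'&b^2x_0\mu_1'&b^2x_0z_1\mu_2'\\
\mbox{weight }3m+1&b\mu_0'&bz_1\mu_1'&x_0\mu_0'&x_0z_1\mu_1'
\end{array}
\]

Summed over $m$, (\ref{eq:A}) and (\ref{eq:C}) are sequences of
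$G$-equivariant modules over the ring $\bigoplus_jR_{3j}$, which acts on
the terms $R_m$ through $V$. This is relation 1. Their connecting maps
$\delta:W_{3m+1}\to W_m$ and $\partial:W_m\to W_{3m-1}$ therefore satisfy
\begin{equation}\label{eq:lin}
\delta(uv)=\delta(u)\,V(v),\qquad\partial(u\,V(v))=\partial(u)\,v
\end{equation}
whenever the weight of $v$ is divisible by 3. In particular they are
$\bLa$-linear. Since $b$ has bidegree $(-2,0)$, the map $\partial$ has
bidegree $(1,1)$. Note also that $\al b^3=0$, by relation 4.

\subsection{Weight $3m+1$}

Assume the result in weights up to $3m$. We have $F(1)=3=0$, and we use
the relations
\begin{align}
\delta(x_0)&=\pm1,\label{eq:dx}\\
F(b)&=\pm\al b^2x_0&&(\mbox{needed if }m\geq1),\label{eq:Fb}\\
F(b^2)&=\pm b^2x_0z_1&&(\mbox{needed if }m\geq2).\label{eq:Fbb}
\end{align}
Since $F(b^j\mu)=F(b^j)\mu'$, the map $F:W_m\to W_{3m}$ has
\[ \ker F=\bLa\{\mu_0\}\oplus K\{\al b\mu_1\},\qquad
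   \coker F=\bLa\{\mu_0',z_1\mu_1'\}\oplus K\{b^2x_0\mu_1'\}. \]
Sequence (\ref{eq:A}) gives
\[ 0\to\coker F\xrightarrow{b}W_{3m+1}\xrightarrow{\delta}\ker F\to0. \]
By (\ref{eq:lin}), (\ref{eq:dx}) and relation 3, the map $\delta$ takes
the elements $x_0\mu_0'$, $\al x_0\mu_0'$ and $x_0z_1\mu_1'$ to a $K$-basis
of $\ker F$. The image of $b$ has a $K$-basis consisting of the $b\mu_0'$
and $bz_1\mu_1'$, their multiples by $\al$, and the elements
$b^3x_0\mu_1'=\pm\be^{-1}\al x_0z_1\mu_1'$. Up to units, these two lists
together consist of the basic monomials of weight $3m+1$ and their
multiples by $\al$, as required.

\subsubsection*{Proofs of Relations for Weight $3m+1$}

{\it Relation (\ref{eq:dx}): $\delta(x_0)=\pm1$.}

\begin{proof}
Restrict $E^*\Th$ and $E^*\CP^\infty$ to the bottom cells, and apply
$\kappa_0^*$ to $E^*B\Z/3$. The 3-series has leading coefficient 3, and we
identified $\kappa_0$ in the proof of relation 3. So this is an equivariant
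map from (\ref{eq:gysin}) to the case $m=0$ of (\ref{eq:A}). It takes $w$
to $1$ and $x$ to $x_0$.
\end{proof}

\noindent{\it Relation (\ref{eq:Fb}): $F(b)=\pm\al b^2x_0$.}

\begin{proof}
As $m\geq1$, we know $W_1$ and $W_3$. The class $\al b^2x_0$ is nonzero and
is killed by $b$. It is therefore $F(u)$ for some $u\in W_1$ of bidegree
$(-2,0)$. The coefficient of $x_0$ in $u$ lies in $\bLa_{-1,1}=0$, so
$u=\pm b$.
\end{proof}

\noindent{\it Relation (\ref{eq:Fbb}): $F(b^2)=\pm b^2x_0z_1$.}

\begin{proof}
As $m\geq2$, we know that $W_6$ has basis $z_1x_1$, $b^2x_0x_1$,
$b^2x_0z_1$. The first two coefficients of $F(b^2)$ have bidegrees $(-4,0)$
and $(2,2)$, so they vanish. The third lies in $\bLa_{0,0}=\F$. It is
nonzero because
$\al F(b^2)=F(b\,Vz_1)=F(b)z_1=\pm\al b^2x_0z_1$.
\end{proof}

\subsection{Weight $3m+2$}

By (\ref{eq:B}), multiplication by $b$ is an isomorphism
$W_{3m+1}\to W_{3m+2}$. It is a bijection on basic monomials, so the
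result passes from weight $3m+1$ to weight $3m+2$.

\subsection{Weight $3m$}

Let $m\geq1$, and assume the result in weights below $3m$. We have
$\partial(1)=0$, and we use the relations
\begin{align}
\partial(b)&=\pm\al b^2,\label{eq:pb}\\
\partial(b^2)&=\pm b^2z_1&&(\mbox{needed if }m\geq2).\label{eq:pbb}
\end{align}
By (\ref{eq:lin}) we have $\partial(b^j\mu)=\partial(b^j)\mu'$. So the map
$\partial:W_m\to W_{3m-1}$ has
\[ \ker\partial=\bLa\{\mu_0\}\oplus K\{\al b\mu_1\},\qquad
   \coker\partial=K\{b^2\mu_1'\}\oplus\bLa\{bx_0\mu_1',bx_0z_1\mu_2'\}. \]
Sequence (\ref{eq:C}) gives
\[ 0\to\coker\partial\xrightarrow{b}W_{3m}\xrightarrow{V}\ker\partial\to0. \]
The map $V$ takes the elements $\mu_0'$, $\al\mu_0'$ and $z_1\mu_1'$ to a
$K$-basis of $\ker\partial$. The image of $b$ has a $K$-basis consisting of
the $b^2x_0\mu_1'$ and $b^2x_0z_1\mu_2'$, their multiples by $\al$, and the
elements $b^3\mu_1'=\pm\be^{-1}\al z_1\mu_1'$. This proves the result in
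weight $3m$.

\subsubsection*{Proofs of Relations for Weight $3m$}

{\it Relation (\ref{eq:pb}): $\partial(b)=\pm\al b^2$.}

\begin{proof}
The class $\al b^2\in W_2$ is nonzero and is killed by $b$. So it is
$\partial(u)$ for some $u\in W_1$ of bidegree $(-2,0)$. As before,
$u=\pm b$.
\end{proof}

\noindent{\it Relation (\ref{eq:pbb}): $\partial(b^2)=\pm b^2z_1$.}

\begin{proof}
As $m\geq2$, we know that $W_5$ has basis $b^2x_1$, $bx_0x_1$, $bx_0z_1$,
$b^2z_1$. The first three coefficients of $\partial(b^2)$ have bidegrees
$(2,2)$, $(1,3)$ and $(-1,1)$, so they vanish. The last lies in $\F$. It is
nonzero because
$\al\,\partial(b^2)=\pm\partial(b\,Vz_1)=\pm\partial(b)z_1=\pm\al b^2z_1$.
\end{proof}

\subsection{From $\hH$ to $\hE$}

The induction is complete, and Lemma~\ref{lem:lift} shows that the basic
monomials form a $\La$-basis of $\hD$. It remains to prove relation 5 in
$\hD$. We have $F(1)=3=0$. The coefficients of $x_1$ and $z_1$ in $F(b)$
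lie in $\La_{-1,1}$ and $\La_{-3,-1}$. Those of $z_1x_1$ and $b^2x_0x_1$ in
$F(b^2)$ lie in $\La_{-4,0}$ and $\La_{2,2}$. All four groups vanish. The
remaining coefficients lie in $\La_{3,1}$ and $\La_{0,0}$, where reduction
is injective, so they are given by (\ref{eq:Fb}) and (\ref{eq:Fbb}). This
proves Theorem~\ref{thm:ring}.

\section{The Calculation of $H_*\ul{\TMF}_k$}

Write $I_n^k=\hD_{n;-k,1}\subseteq\D_n^k(\TMF)$. A product $\theta b^j\mu$
with $\theta\in\La$ has bidegree $(-k,1)$ when $\theta$ has bidegree
$(2j-c-k,1-c)$. By Lemma~\ref{lem:La}, $I_n^k$ has an $\F$-basis with one
element $\theta b^j\mu$ for each basic monomial of weight $n$ such that
$\ell\in A_c\cup B_c$. In particular it is finite.

\subsection{The Even Generators}\label{sec:even}

Let $H$ be the even factor of $H_*\ul{\TMF}'_k$. Let $H'\subseteq H$ be the
sub-Hopf algebra with Dieudonn\'e module $I=(I_n^k)_{n\geq1}$, and let
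$H''$ be the quotient.

The Dieudonn\'e module of $H''$ embeds in $R^k_*$, where $F$ is injective.
So $H''$ has no nilpotent elements. Lift a homogeneous basis of $QH''$ to
$H''$. Finitely many of these lifts lie in a finitely generated sub-Hopf
algebra, which is polynomial by Borel's theorem. They are linearly
independent modulo its decomposables, and so are algebraically independent.
Thus $H''$ is polynomial, and $H\cong H'\otimes H''$ as algebras. By
(\ref{eq:sparse}), the generators of $H''$ have degrees congruent to $k$
modulo 4.

On $I$, relations 1 and 5 give
\begin{equation}\label{eq:FI}
F(\theta\mu)=0,\qquad F(\theta b\mu)=\pm\al\theta\,b^2x_0\mu',\qquad
F(\theta b^2\mu)=\pm\theta\,b^2x_0z_1\mu'.
\end{equation}
So, up to sign, $F$ arranges the basis of $I$ in disjoint strings. By
Lemma~\ref{lem:La}, the elements killed by $F$ are those in the first two
rows of the table in section 1. They are not in the image of $F$, so they
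form strings of length one. All other strings are infinite. The image of
$F$ is spanned by the $\theta b^2x_0z_1\mu'$, together with the
$\theta b^2x_0\mu'$ for which $\al$ divides $\theta$. So the infinite
strings begin at the elements in rows three to five.

The Hopf algebra $H'$ has finite type, so by Borel's theorem it is a tensor
product of polynomial algebras and algebras truncated at powers of 3. Its
sub-Hopf algebra of $3^r$-th powers has Dieudonn\'e module $F^rI$, and
hence has indecomposables $F^rI/F^{r+1}I$. In each degree, the number of
generators with nonzero $3^r$-th power is therefore the number of strings
of length greater than $r$ that begin there. This identifies $H'$ with the
even factor of $\mathcal{A}_k$.

\subsection{The Odd Generators}\label{sec:odd}

By Lemma~\ref{lem:odd}, the exterior generators of degree $2n+1$
correspond to a basis of $b\,\D_n^{k-1}(\TMF)$. This group contains
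$bI_n^{k-1}$. By (\ref{eq:sparse}) the two are equal unless
$2n+1\equiv k\pmod4$.

Multiplication by $b$ takes a basis element $\theta b^j\mu$ with $j\leq1$
to a basis element. It takes $\theta b^2\mu$ to
$\pm\be^{-1}\al\theta z_1\mu$, which is nonzero exactly when
$\al\theta\neq0$ and $z_1\nmid\mu$. The nonzero images are linearly
independent. Replacing $k$ by $k-1$ replaces $\ell$ by $\ell+1$, so
$bI_n^{k-1}$ accounts for the last two rows of the table.

We have shown that $H_*\ul{\TMF}'_k$ is the tensor product of
$\mathcal{A}_k$ and a free algebra on generators of degrees congruent to
$k$ modulo 4. It remains to count these.

\subsection{The Number of Generators}

We treat two cases together. For $X=\tmf$, let $\len$ denote the length of
an abelian group. For $X=\TMF$, recall that $\pi_0X=\Z_{(3)}[J]$, where $J$
is the modular invariant. Each $\pi_dX$ is a finitely generated module, and
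it has rank one when $4\mid d$ \cite{bauer}. In this case let $\len$ denote
the length after localization at the prime ideal $(3)$ of $\Z_{(3)}[J]$. In
both cases $\len\D_n^k(X)$ is finite for $n\geq1$, because $\D_n^k(X)$ is
finitely generated and is killed by a power of 3.

\begin{lem}\label{lem:count}
In either case, equation {\rm(\ref{eq:rec})} holds if we interpret
$N(i,k)$, $f_m^k$ and $v_m^k$ as
\[ \len Q_iH_*\ul{X}_k,\qquad
   \len\ker(F:\D_m^k\to\D_{3m}^k),\qquad
   \len\coker(V:\D_{3m}^k\to\D_m^k). \]
\end{lem}

\begin{proof}
Lemma~\ref{lem:seq} gives isomorphisms
$b:\D_{3m+1}^k\to\D_{3m+2}^{k+2}$ and exact sequences
\begin{gather*}
\D_m^k\xrightarrow{F}\D_{3m}^k\xrightarrow{b}\D_{3m+1}^{k+2}
 \to\D_m^{k+1}\xrightarrow{F}\D_{3m}^{k+1},\\
\D_{3m}^{k+1}\xrightarrow{V}\D_m^{k+1}\to\D_{3m-1}^k
 \xrightarrow{b}\D_{3m}^{k+2}\xrightarrow{V}\D_m^{k+2}.
\end{gather*}
Also $Q_{2n}H_*\ul{X}_k$ is $\D_n^k$ modulo the image of $F$, and
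$Q_{2n+1}H_*\ul{X}_{k+1}$ is $b\D_n^k$. The first sequence gives the cases
$i=6m+1$ and $6m+2$. The isomorphisms give $i=6m+3$ and $6m+4$. The second
sequence gives $i=6m-1$. Finally, for $m\geq1$ we compute
$\len\D_{3m}^k-\len\D_m^k$ in two ways. Using $F$, it is
$N(6m,k)-f_m^k$. Using $V$, it is $N(6m-1,k-1)-v_m^k$.
\end{proof}

Take $X=\TMF$. The kernel of $F$ on $\D_m^k$ lies in $I_m^k$, so it is
finite. The map $V$ is onto for $E$ and commutes with the transfer. So by
Theorem~\ref{thm:ring}(ii),
\begin{equation}\label{eq:cokV}
\coker(V:\D_{3m}^k\to\D_m^k)=\coker(V:\hD_{3m;-k,0}\to\hD_{m;-k,0}),
\end{equation}
which is finite too. Finite modules have $\len=0$. Lemma~\ref{lem:count}
now gives
\[ \len Q_iH_*\ul{\TMF}_k=\len(\pi_{i-k}\TMF\otimes\F)=1
   \qquad\mbox{for } i\equiv k\pmod4. \]
These groups are therefore infinite, and they are countable because they
are finitely generated over $\Z_{(3)}[J]$. Since $\mathcal{A}_k$ has finite
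type, Theorem~\ref{thm:TMF} follows.

\section{Properties of $\Tmf(2)$}

Let $E'=\Tmf(2)$ be the theory attached to the compactified moduli stack of
level 2. We take the following facts from \cite{stoj}. There is an
equivariant map $E'\to E$, and $(E')^{hG}=\Tmf$. The moduli stack is a
weighted projective line with coordinates $\lambda_1,\lambda_2$. The
elements of order 3 in $G$ cyclically permute its three cusps
$\lambda_1=0$, $\lambda_2=0$ and $\lambda_1=\lambda_2$.

The standard open cover presents $E'$ as a homotopy pullback of spectra
$E_{(1)}\to E_{(12)}\leftarrow E_{(2)}$. Their homotopy rings are obtained
from $\Z_{(3)}[\lambda_1,\lambda_2]$ by inverting $\lambda_1$,
$\lambda_1\lambda_2$ and $\lambda_2$. They are Landweber exact, since
$v_1\equiv\pm(\lambda_1+\lambda_2)$ modulo 3 and the height is at most 2.

\begin{prop}\label{prop:compare}
{\rm(i)} For $k\leq7$, the group $\D_n^k(E')$ vanishes unless
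$k\equiv2n\pmod4$. On $\D_*^k(E')$ the map $F$ is injective and $V$ is
surjective.

{\rm(ii)} The map $\hpi_{d,s}(E')^{T_n}\to\hD_{n;d,s}$ is an isomorphism
for $d+s\geq-7$.
\end{prop}

\begin{proof}
Let $Z_n^k$ and $Y_n^k$ be the kernel and cokernel of
\[ E_{(1)}^k(T_n)\oplus E_{(2)}^k(T_n)\longrightarrow E_{(12)}^k(T_n). \]
The group $Y_0^*$ is spanned by the $\lambda_1^{-i}\lambda_2^{-j}$ with
$i,j\geq1$, so $Y_0^k=0$ for $k\leq7$. Apply Lemma~\ref{lem:seq} to the
three Landweber exact spectra. Since $b$ raises $k$, while $F$ and $V$
preserve it, induction on $n$ gives $Y_n^k=0$ for all $k\leq7$. In this
range the Mayer--Vietoris sequence gives $\D_n^k(E')=Z_n^k$. By the snake
lemma, (\ref{eq:A})--(\ref{eq:C}) remain exact for $Z$ whenever the
left-hand term has $k\leq7$. Together with (\ref{eq:sparse}), this proves
(i).

For $t\geq-7$, the map $\pi_tE'\to\pi_tE$ is the degree $t$ part of
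\[ \Z_{(3)}[\lambda_1,\lambda_2]\subset
   \Z_{(3)}[\lambda_1,\lambda_2,\Delta^{-1}]. \]
We have $H^1(\mathbb{P}^1;\mathcal{O}(r))=0$ for $r\geq-1$, so the cokernel
is the direct sum of the groups of polar parts at the three disjoint cusps.
These summands are permuted cyclically, so the cokernel has zero Tate
cohomology for the Sylow 3-subgroup, and hence for $G$. Thus
$\D_n^k(E')\to R_n^k$ is an isomorphism on Tate cohomology for $n=0$ and
$k\leq7$. The exact sequences and the five lemma extend this to all $n$.
The two Tate towers now have equivalent layers from $t=-7$ upwards, and
both have contractible limits. This proves (ii).
\end{proof}

\section{The Calculation of $H_*\ul{\tmf}_k$}

\subsection{The Spaces with $k\leq7$}

The spectrum $\tmf$ is the connective cover of $\Tmf$, and $\pi_d\Tmf=0$
for $-20\leq d\leq-1$ \cite{konter}. Hence $\ul{\tmf}_k=\ul{\Tmf}_k$ for
$k\leq20$. Apply Lemma~\ref{lem:descent} to $M=(E')^{T_n}$, and use
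Proposition~\ref{prop:compare}(ii). For $k\leq8$, the kernel of
$\D_n^k(\tmf)\to\D_n^k(E')$ is $I_n^k$. For $k\leq7$, the quotient of
$\D_n^k(\tmf)$ by transfers is $\hD_{n;-k,0}$. These identifications
commute with $F$, $V$ and $b$.

Let $k\leq7$. Apart from the description of $I$, sections~\ref{sec:even}
and~\ref{sec:odd} used only the injectivity of $F$ for $E$ and the
vanishing statement (\ref{eq:sparse}). Proposition~\ref{prop:compare}(i)
supplies both for $E'$. So
$H_*\ul{\tmf}'_k\cong\mathcal{A}_k\otimes\mathcal{F}'_k$, with
$\mathcal{F}'_k$ free on generators of degrees congruent to $k$ modulo 4.

It remains to identify the lengths in Lemma~\ref{lem:count} with the
numbers defined in section 1. The kernel of $F$ on $\D_m^k(\tmf)$ lies in
$I_m^k$, and by (\ref{eq:FI}) its dimension is $f_m^k$. Since $V$ is onto
for $E'$, equation (\ref{eq:cokV}) holds for $\tmf$. In $\hD$ we have
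\[ V(\theta\mu')=\theta\mu,\qquad V(\theta z_1\mu')=\theta\al b\mu,\qquad
   V(bu)=0. \]
So the cokernel of $V$ has a basis consisting of the $\theta b\mu$ with
$\theta$ not divisible by $\al$, and all the $\theta b^2\mu$. For
$\theta b^j\mu$ to have bidegree $(-k,0)$, the class $\theta$ must have
bidegree $(2j-c-k,\,1-(c+1))$. As $2j-c-k+5(c+1)=\ell+5$,
Lemma~\ref{lem:La} shows that the cokernel has dimension $v_m^k$. This
proves Theorem~\ref{thm:tmf}.

\subsection{The Space $\Omega^\infty_0\tmf$}

Take $k=0$ in the first two rows of the table. For $j=1$ we have
$\ell=4c+2$, which is $2$ modulo 8 for even $c$ and $6$ modulo 8 for odd
$c$. No element of $B_c$ has the required residue. For $j=0$ we have
$\ell=4c$, which is $0$ modulo 8 for even $c$ and $4$ modulo 8 for odd $c$.
The only possibility is $\ell=40$, that is, $c\equiv10\pmod{18}$.

Such a $\mu$ contains at least eight $x$'s or at least ten $z$'s. The one
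of least weight is $x_0x_1\cdots x_7$, of weight $(3^8-1)/2$. The
corresponding generator has degree $3^8-1=6560$, and the vanishing of its
cube is the first relation. This proves Corollary~\ref{cor:free}.

\end{document}
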